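\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Proof of the Impossibility of Time-Ordered\\ No-Signalling Privacy Amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let Alice and Bob each use one untrusted device $n$ times in succession, and
let the adversary be restricted only by the absence of signalling between the
parties and from later rounds to earlier ones. We prove that privacy
amplification is impossible in this model at every positive noise level. If
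the honest correlations contain a fraction $\nu$ of product noise, the
adversary can learn any function of one party's outputs with bias $\nu/200$,
for every $n$, without changing the observed statistics. The previous bound
for general functions was of order $1/n$. The bias survives conditioning on
any public discussion, so noise-tolerant key distribution with two devices is
impossible whenever one party's settings are disclosed. For isotropic boxes
with sufficiently small error $\varepsilon$ we also find the exact optimum:
every balanced function can be guessed with bias $4\varepsilon$, and
dictator functions attain this value.

The proof resembles the two-moment Bellman induction from the recent solution of
the Courtade--Kumar conjecture. Its main step is a local inequality for
arbitrary laws with a prescribed mean and a prescribed average of a convex
barrier.
\end{abstract}

\section{Introduction}\label{sec:intro}

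Let $P(a,b|x,y)$ be a no-signalling box on finite alphabets, with settings
$x,y$, outputs $a,b$, and marginals $P_A(a|x)$ and $P_B(b|y)$. Alice and Bob
use their devices $n$ times and observe the product box $P^n$. Can they hash
their outputs to one bit about which a no-signalling adversary knows almost
nothing?

A device that is used repeatedly may remember the past, but it cannot
anticipate the future. Accordingly, a real array $D(a,b|x,y)$, indexed by
strings of length $n$, is called \emph{time-ordered} if, for every
$0\le i\le n$,
\begin{align}
 \sum_{a_{>i}}D(a,b|x,y)&\quad\text{does not depend on }x_{>i},\tag{A}\label{eq:A}\\
 \sum_{b_{>i}}D(a,b|x,y)&\quad\text{does not depend on }y_{>i}.\tag{B}\label{eq:B}
\end{align}
An \emph{attack} is a time-ordered array with $|D|\le P^n$ entrywise. It
gives the adversary a bit $z\in\{-1,1\}$ through the tripartite box
\begin{equation}\label{eq:tripartite}
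 \tfrac12\bigl(P^n(a,b|x,y)+zD(a,b|x,y)\bigr).
\end{equation}
For each $z$ this array is nonnegative and time-ordered, and its sum over $z$
is $P^n$. Different attacks are therefore different settings of a single
no-signalling system held by the adversary, who may choose her setting after
the public discussion. This is the model of
\cite{ArnonTaShma,SalweyWolf}, where the possibility of privacy amplification
by a general hash function was left open. We show that it is impossible.

For $0<\nu\le1$, call $P$ \emph{$\nu$-noisy} if
\begin{equation}\label{eq:noisy}
 P(a,b|x,y)\ge\nu\,P_A(a|x)P_B(b|y)\qquad\text{for all }a,b,x,y.
\end{equation}
Every box with positive entries is $\nu$-noisy for some $\nu$. Arbitrary
measurements on a quantum state $(1-\nu)\rho_{AB}+\nu\rho_A\otimes\rho_B$,
such as a depolarized maximally entangled state, give a $\nu$-noisy box.

\begin{theorem}[Impossibility of privacy amplification]\label{thm:main}
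Let $P$ be $\nu$-noisy, let $n\ge1$, and let $y^*$ be a string of settings
for Bob. For every function $G$ from Bob's output strings to $[-1,1]$ there
is an attack $D$ such that
\begin{equation}\label{eq:main}
 D(a,b|x,y^*)=\frac{\nu}{200}\,G(b)\,P^n(a,b|x,y^*)
 \qquad\text{for all }a,b,x.
\end{equation}
The same holds with the parties exchanged.
\end{theorem}

Thus, if $G$ is Boolean, $z=G(b)$ with probability $\frac12+\frac\nu{400}$,
even conditionally on $(a,b,x)$. Because the identity is pointwise, it
applies to complete protocols. Their precise definition is given in
Section~\ref{sec:key}.

\begin{corollary}[Key distribution with two devices]\label{cor:key}
Consider a key distribution protocol with private randomness, adaptive
settings, and arbitrary two-way public discussion, whose transcript
determines Bob's settings. Suppose that, on $n$ copies of a $\nu$-noisy box,
it accepts with probability $p_{\rm acc}$ and accepts with unequal keys with
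probability $\varepsilon_{\rm cor}$. Then the secrecy error of Bob's key
against time-ordered no-signalling adversaries satisfies
\[
 \varepsilon_{\rm sec}\ge\frac{\nu}{400}\,(p_{\rm acc}-2\varepsilon_{\rm cor}).
\]
\end{corollary}

The standard test case is the \emph{isotropic box} with error
$0<\varepsilon\le1/4$. Here $x,y\in\{0,1\}$, $a,b\in\{-1,1\}$, and
\begin{equation}\label{eq:isotropic}
 P(a,b|x,y)=\tfrac14\bigl(1+(1-2\varepsilon)\,ab\,(-1)^{xy}\bigr).
\end{equation}
For $f:\{-1,1\}^n\to\{-1,1\}$, let $\Adv(f)$ be the maximum of $\E[zf(a)]$
over all attacks when Alice's settings are $0^n$.

\begin{theorem}[Dictators are optimal at low noise]\label{thm:iso}
For the isotropic box, the dictator $f(a)=a_1$ has $\Adv(f)=4\varepsilon$,
and every balanced $f$ has $\Adv(f)\ge\varepsilon/100$. If
$\varepsilon\le10^{-6}$, then every balanced $f$, in every dimension,
satisfies
\[
 \Adv(f)\ge4\varepsilon.
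\]
\end{theorem}

The box \eqref{eq:isotropic} is $2\varepsilon$-noisy, so the linear
dependence on $\nu$ in Theorem~\ref{thm:main} cannot be improved.

\paragraph{Previous work.}
Barrett, Hardy, and Kent showed that secret keys can be based on the
no-signalling principle alone \cite{BHK}. Efficient noise-tolerant protocols
were obtained by Masanes \cite{Masanes}, by H\"anggi, Renner, and Wolf
\cite{HRW10}, and by Masanes, Renner, Christandl, Winter, and Barrett
\cite{MRCWB}. These protocols forbid signalling among all $2n$ measurements,
which in effect requires a separate device for each one. Barrett, Colbeck,
and Kent gave a protocol with two devices \cite{BCK}, but the noise it
tolerates tends to zero with the security parameter. Against quantum
adversaries, two devices and a constant noise level are compatible
\cite{VaziraniVidick}.

On the negative side, H\"anggi, Renner, and Wolf ruled out privacy
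amplification when signalling is forbidden only between the parties
\cite{HRW13}. That model allows an output to depend on later settings of the
same device. Arnon-Friedman, H\"anggi, and Ta-Shma extended the impossibility
to a part of the time-ordering constraints \cite{AHT}. Under all of
\eqref{eq:A} and \eqref{eq:B}, Arnon-Friedman and Ta-Shma proved that every
hash function can be guessed with bias of order $\varepsilon/n$
\cite{ArnonTaShma}. This excludes exponentially small error but allows the
error to tend to zero. Salwey and Wolf obtained bounds independent of $n$ for
particular classes of functions, including linear ones \cite{SalweyWolf}. We
know of no earlier bound independent of $n$ for general functions.

\paragraph{Approach and contributions.}
The method resembles the proof of the Courtade--Kumar conjecture by Chen,
Gohari, Javanmard, Lin, Mirrokni, Nair, and Woodruff \cite{CK}, which builds
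on \cite{CGN}. There an induction on the dimension keeps only two statistics
of an array, its mean and its average entropy, and closes because a local
inequality holds for every law with those statistics. We apply a similar scheme to
the bias of the adversary's bit, with a convex barrier in place of the
entropy. We do not use the noise semigroup or any inequality from \cite{CK}.
The proof of Theorem~\ref{thm:iso} shares a second device with that paper:
a candidate bound that is not inductive by itself is combined with another
one by taking their maximum.

The elementary move in our attacks is to bias one party's output while
leaving the other party's marginal unchanged. It is taken from
\cite{ArnonTaShma}, where it is applied in a single pivotal round. The new
point is that it can be applied in every round while the accumulated bias
remains bounded. The obstacle is that martingale transforms do not preserve
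boundedness; see \cite{Burkholder} for these transforms and their Bellman
functions. Our nonlinear remedy is similar in spirit to the constructions of
bounded solutions by Jones \cite{Jones} and Uchiyama \cite{Uchiyama}.

\subsection{The local inequality}\label{sec:intro-local}

\paragraph{Biasing one party.}
By \eqref{eq:noisy}, each round may be regarded as a product box with
probability $\nu$. Let $\sigma_i$ indicate this event. In such a round
Alice's output can be biased with no effect on Bob. Let $F_0,\dots,F_n$ be
the martingale of a bounded function of Alice's outputs. A bias of the form
\[
 H_n=H_0+\sum_{i=1}^n\sigma_i\,s_i\,(F_i-F_{i-1}),
\]
where $s_i$ depends on Alice's past and on $\sigma_{<i}$, then defines a
time-ordered array. We need $|H_n|\le1$, and we need the average of $H_n$
over $\sigma$ to be a fixed multiple of $F_n$ for \emph{every} output string.

A constant $s_i$ has the second property but not the first. Stopping when
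$|H_i|$ becomes large restores the first property but loses the second on
unlikely strings. These strings cannot be ignored, because public discussion
conditions on events of exponentially small probability.

\paragraph{The two statistics.}
We therefore fix Alice's history and control the law of $H_i$ over the
hidden variables. Put
\begin{equation}\label{eq:constants}
 c=\frac1{200},\qquad \delta=c\nu,\qquad
 \Lambda(h)=\frac{h^2}{1-h^2},\qquad \Sigma(m)=\frac18+\delta m^2.
\end{equation}
For $m\in[-1,1]$, a random variable $H$ is \emph{$m$-admissible} if it takes
finitely many values, all in $(-1,1)$, and
\[
 \E H=\delta m,\qquad \E\Lambda(H)\le\Sigma(m).
\]

\begin{theorem}[Local inequality]\label{thm:local}
Let $H$ be $m$-admissible with $\E\Lambda(H)=\Sigma(m)$, and let $\sigma$ be
an independent Bernoulli$(\nu)$ variable. There is a function $s$, depending
only on $m$ and the law of $H$, such that
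\[
 H+\sigma\,s(H)\,(m'-m)
\]
is $m'$-admissible for every $m'\in[-1,1]$.
\end{theorem}

\paragraph{From the local inequality to Theorem~\ref{thm:main}.}
Induction over the rounds gives an attack whose marginal on Alice's side is
$\delta$ times any prescribed bounded martingale
(Proposition~\ref{prop:extension}). To prove Theorem~\ref{thm:main}, we use
the right side of \eqref{eq:main} for as long as Bob's settings agree with
$y^*$. At his first deviation we switch to an attack with the same marginal
on Alice's side, so that the deviation sends her no signal.

\subsection{Scope and organization of the paper}

Corollary~\ref{cor:key} assumes that the settings of one party become public,
as they do in the usual sifting and testing steps. We make no claim about
protocols in which both parties keep privately chosen settings secret
forever. The exact bound $4\varepsilon$ is proved only for
$\varepsilon\le10^{-6}$, and the constants have not been optimized. No
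computer calculation is used.

Part~\ref{part:general} treats general boxes. Section~\ref{sec:notation}
sets up the notation, Section~\ref{sec:bellman} proves
Theorem~\ref{thm:local}, and Sections~\ref{sec:induction} and~\ref{sec:key}
deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:key}.
Part~\ref{part:iso} proves Theorem~\ref{thm:iso}.

\part{General Noisy Boxes}\label{part:general}

\section{Notation and martingale formulation}\label{sec:notation}

Throughout this part $P$ is $\nu$-noisy. Put $Q_1=P_AP_B$ and
$Q_0=(P-\nu Q_1)/(1-\nu)$, with $Q_0=Q_1$ if $\nu=1$. Both arrays are
nonnegative, and
\begin{equation}\label{eq:mixture}
 P=\nu Q_1+(1-\nu)Q_0,\qquad
 \sum_bQ_\sigma=P_A,\qquad \sum_aQ_\sigma=P_B\qquad(\sigma=0,1).
\end{equation}
Write $P_A^n(a|x)=\prod_iP_A(a_i|x_i)$.

An \emph{Alice martingale} is a sequence of functions
$F_i(x_{\le i},a_{\le i})\in[-1,1]$, $0\le i\le n$, such that, for every
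history and every choice of $x_i$,
\begin{equation}\label{eq:martingale}
 \sum_{a_i}P_A(a_i|x_i)\,F_i(x_{\le i},a_{\le i})=F_{i-1}(x_{<i},a_{<i}).
\end{equation}

\begin{lemma}[Functions of Bob's outputs]\label{lem:steering}
For $y^*$ and $G$ as in Theorem~\ref{thm:main}, there is an Alice martingale
with
\[
 F_n(x,a)\,P_A^n(a|x)=\sum_bG(b)\,P^n(a,b|x,y^*).
\]
\end{lemma}

\begin{proof}
Let $K_l(b_l|a_l,x_l)=P(a_l,b_l|x_l,y_l^*)/P_A(a_l|x_l)$, and take any
probability distribution when the denominator vanishes. Define
\[
 F_i=\sum_bG(b)\prod_{l\le i}K_l(b_l|a_l,x_l)\prod_{l>i}P_B(b_l|y_l^*).
\]
Each $F_i$ is an average of values of $G$. Since
$\sum_{a_i}P_A(a_i|x_i)K_i(b_i|a_i,x_i)=P_B(b_i|y_i^*)$ for every $x_i$,
equation \eqref{eq:martingale} holds.
\end{proof}

\section{The Bellman inequality}\label{sec:bellman}

\begin{lemma}[Pointwise estimate for the barrier]\label{lem:barrier}
Let $|h|<1$, $w=1-h^2$, and $|\tau|\le1/4$. Then $|h+w\tau|<1$ and
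\[
 \Lambda(h+w\tau)\le\Lambda(h)+\frac{2h\tau}{w}+\frac{8\tau^2}{w}.
\]
\end{lemma}

\begin{proof}
For $h'=h+w\tau$ we have
\[
 1-h'=(1-h)\bigl(1-(1+h)\tau\bigr),\qquad
 1+h'=(1+h)\bigl(1+(1-h)\tau\bigr).
\]
Both products are positive because $|(1\pm h)\tau|\le2|\tau|\le1/2$. Now use
\[
 \Lambda(h)+1=\frac1w=\frac12\Bigl(\frac1{1-h}+\frac1{1+h}\Bigr)
\]
and the bound $(1-r)^{-1}\le1+r+2r^2$ for $|r|\le1/2$. The terms linear in
$\tau$ add up to
\[
 \frac\tau2\Bigl(\frac{1+h}{1-h}-\frac{1-h}{1+h}\Bigr)=\frac{2h\tau}{w},
\]
and the quadratic terms add up to at most $8\tau^2/w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Proof outline.}
We choose $s$ in a two-parameter family. One linear condition makes the mean
move correctly. The other matches the first-order change of the barrier with
that of $\Sigma$. The curvature of $\Sigma$ then absorbs the second-order
change.

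\smallskip\noindent\emph{Step 1: the two linear conditions.}
Write $W=1-H^2$ and
\[
 \mu=\E H,\qquad S=\E[H^2/W]=\Sigma(m),\qquad p=\E W^2,\qquad q=\E[HW].
\]
Since $\delta\le0.005$, we have $|\mu|\le0.005$ and $0.125\le S\le0.13$.
The inequalities $h^2\le\Lambda(h)$ and $|h|^3\le\Lambda(h)/2$ give
\[
 p\ge1-2S\ge0.74,\qquad |q|=|\mu-\E H^3|\le0.005+S/2\le0.07.
\]
Hence $pS-q\mu\ge0.0925-0.00035>0.09$, and the system
\begin{equation}\label{eq:system}
 \lambda p+\kappa q=c,\qquad \lambda\mu+\kappa S=cm
\end{equation}
has a unique solution. It satisfies
\[
 |\lambda|=\frac{c\,|S-qm|}{pS-q\mu}\le\frac{0.005\cdot0.2}{0.09}<0.012,
 \qquad
 |\kappa|=\frac{|cm-\lambda\mu|}{S}\le8(0.005+0.00006)<0.041.
\]
Define
\[
 t(h)=\lambda(1-h^2)+\kappa h,\qquad s(h)=(1-h^2)\,t(h),\qquad T=t(H).
\]
Then $|T|<0.053$, and \eqref{eq:system} says that
\begin{equation}\label{eq:first-order}
 \E[WT]=c,\qquad \E[HT/W]=cm.
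\end{equation}
Moreover,
\begin{equation}\label{eq:second-order}
 \E[T^2/W]=\lambda^2\E W+2\lambda\kappa\mu+\kappa^2S
 \le0.000144+0.000005+0.000219<\frac c8 .
\end{equation}

\smallskip\noindent\emph{Step 2: the two statistics after the update.}
Put $\Delta=m'-m$ and $H'=H+\sigma WT\Delta$. Since $|\Delta|\le2$,
Lemma~\ref{lem:barrier} applies with $\tau=T\Delta$. In particular $H'$
takes finitely many values in $(-1,1)$. By \eqref{eq:first-order},
\[
 \E H'=\delta m+\nu c\Delta=\delta m'.
\]
By the lemma, \eqref{eq:first-order}, and \eqref{eq:second-order},
\[
 \E\Lambda(H')\le\Sigma(m)+\nu\bigl(2cm\Delta+c\Delta^2\bigr)
 =\frac18+\delta(m+\Delta)^2=\Sigma(m').\qedhere
\]
\end{proof}

The equality required in Theorem~\ref{thm:local} can always be arranged by
auxiliary randomization.

\begin{lemma}[Mean-preserving spread]\label{lem:spread}
Let $H$ be $m$-admissible and let $U$ be an independent uniform variable on
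$[0,1]$. There is an $m$-admissible function $\widetilde H$ of $(H,U)$ with
$\E[\widetilde H\mid H]=H$ and $\E\Lambda(\widetilde H)=\Sigma(m)$.
\end{lemma}

\begin{proof}
Choose $r<1$ with $r\ge\max|H|$ and $\Lambda(r)\ge1$. With probability
$\vartheta$, replace $H$ by $\pm r$ with respective probabilities
$(1\pm H/r)/2$; otherwise keep it. The conditional mean is $H$, and the
expected barrier is $(1-\vartheta)\E\Lambda(H)+\vartheta\Lambda(r)$. This
equals $\Sigma(m)$ for some $\vartheta\in[0,1]$.
\end{proof}

\section{From the Bellman inequality to an attack}\label{sec:induction}

\begin{proposition}[Induction over the rounds]\label{prop:extension}
For every Alice martingale there is an attack $D$ such that
\begin{equation}\label{eq:extension}
 \sum_bD(a,b|x,y)=\delta\,F_n(x,a)\,P_A^n(a|x)\qquad\text{for all }a,x,y.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_n$ be Bernoulli$(\nu)$, let $U_1,\dots,U_n$ be
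uniform on $[0,1]$, and let all of them be independent. In this proof
expectations are over these variables only, and $x,a$ are parameters.

For each history $(x_{\le i},a_{\le i})$ we define an $F_i$-admissible
function $H_i$ of $(\sigma_{\le i},U_{\le i})$. The constant
$H_0=\delta F_0$ is admissible. Given $H_{i-1}$, apply
Lemma~\ref{lem:spread} with $U_i$ to obtain $\widetilde H_i$. Apply
Theorem~\ref{thm:local} to $\widetilde H_i$, with $m=F_{i-1}$, to obtain
$s_i$, and set
\begin{equation}\label{eq:update}
 H_i=\widetilde H_i+\sigma_i\,s_i(\widetilde H_i)\,(F_i-F_{i-1}).
\end{equation}
Neither $\widetilde H_i$ nor $s_i$ depends on $(x_i,a_i)$. The variable
$H_i$ is $F_i$-admissible for every $(x_i,a_i)$, because the same $s_i$
serves for every $m'$. Now put
\[
 D(a,b|x,y)=\E\Bigl[H_n\prod_{l=1}^nQ_{\sigma_l}(a_l,b_l|x_l,y_l)\Bigr].
\]
Since $|H_n|<1$, equation \eqref{eq:mixture} gives $|D|\le P^n$.

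The variable $H_n$ does not depend on $y$ or $b$. Summing over $b_{>i}$
therefore replaces each factor with $l>i$ by $P_A(a_l|x_l)$, which proves
\eqref{eq:B}. For $i=0$ the result is $P_A^n\,\E H_n=\delta F_nP_A^n$, which
is \eqref{eq:extension}.

For \eqref{eq:A}, equations \eqref{eq:update}, \eqref{eq:mixture}, and
\eqref{eq:martingale} give
\begin{align*}
 \sum_{a_l}\E_{\sigma_l,U_l}\bigl[H_l\,Q_{\sigma_l}(a_l,b_l|x_l,y_l)\bigr]
 &=P_B(b_l|y_l)\Bigl(H_{l-1}+\nu\,\E_{U_l}[s_l(\widetilde H_l)]
   \sum_{a_l}P_A(a_l|x_l)(F_l-F_{l-1})\Bigr)\\
 &=P_B(b_l|y_l)\,H_{l-1}.
\end{align*}
Using this for $l=n,n-1,\dots,i+1$ yields
\[
 \sum_{a_{>i}}D(a,b|x,y)
 =\E\Bigl[H_i\prod_{l\le i}Q_{\sigma_l}(a_l,b_l|x_l,y_l)\Bigr]
  \prod_{l>i}P_B(b_l|y_l),
\]
and the right side does not involve $x_{>i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use induction on $n$, starting with the number $D=\delta G$ at $n=0$. For
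$n\ge1$ and each $b_1$, let $D^{b_1}$ be the attack on rounds $2,\dots,n$
supplied by the induction hypothesis for $y^*_{>1}$ and $G(b_1,\cdot)$. Let
$F$ be the martingale of Lemma~\ref{lem:steering}, and let $\widetilde D$ be
the attack that Proposition~\ref{prop:extension} associates with it. Define
\[
 D(a,b|x,y)=
 \begin{cases}
 P(a_1,b_1|x_1,y_1^*)\,D^{b_1}(a_{>1},b_{>1}|x_{>1},y_{>1}),&y_1=y_1^*,\\
 \widetilde D(a,b|x,y),&y_1\ne y_1^*.
 \end{cases}
\]
The bound $|D|\le P^n$ and the identity \eqref{eq:main} are immediate.

Condition \eqref{eq:A} concerns one fixed $y$, so it can be checked on each
branch. On the second branch it holds for $\widetilde D$. On the first it is
inherited from $D^{b_1}$ when $i\ge1$. When $i=0$, the sum is
$P_B(b_1|y_1^*)\sum_{a_{>1}}D^{b_1}$, which does not depend on $x$.

For $i\ge1$, condition \eqref{eq:B} keeps $y_1$ fixed and is again inherited
on each branch. It remains to show that $\sum_bD$ does not depend on $y$. On
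the first branch this sum does not depend on $y_{>1}$, by \eqref{eq:B} for
$D^{b_1}$. It therefore equals its value at $y^*$, namely
\[
 \delta\sum_bG(b)P^n(a,b|x,y^*)=\delta F_n(x,a)P_A^n(a|x).
\]
By \eqref{eq:extension}, the second branch gives the same value. Finally,
the hypothesis \eqref{eq:noisy} and the definition of an attack are symmetric
in the two parties.
\end{proof}

\section{From the attack to key distribution}\label{sec:key}

In a \emph{protocol}, Alice and Bob start with independent private randomness
and communicate over an authenticated public channel. Each queries one device
$n$ times. Queries and messages may be interleaved in any way, and every
choice may depend on everything that the party has seen. The transcript
$\Pi$ records whether they accept. If they do, they output nonempty binary
strings $K_A,K_B$ of a common length determined by $\Pi$.

By \eqref{eq:A} and \eqref{eq:B}, the law of the first $i$ outputs of Alice
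and the first $j$ outputs of Bob is determined by the corresponding settings.
Each answer of a device is drawn according to a ratio of two such marginals,
and these ratios telescope for every interleaving. Summing over the private
randomness, we find that a complete run has probability
\begin{equation}\label{eq:run}
 \alpha(\Pi,K_A,x,a)\,\beta(\Pi,K_B,y,b)\,P^n(a,b|x,y),
\end{equation}
where $\alpha,\beta\ge0$ depend only on the protocol. The adversary queries
her system last, with an attack $D_\Pi$ that depends on the transcript. The
joint law of the run and her bit is obtained by replacing $P^n$ in
\eqref{eq:run} by \eqref{eq:tripartite}.

The \emph{secrecy error} $\varepsilon_{\rm sec}$ is the supremum, over
adversaries, of the total variation distance between two laws. The first is
the joint law of $K_B$, $\Pi$, and the adversary's output. The second is
obtained from it by replacing $K_B$, on acceptance, with an independent
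uniform string of the same length.

\begin{proof}[Proof of Corollary~\ref{cor:key}]
Let $k_A,k_B\in\{-1,1\}$ be the first bits of the keys, and set both to zero
if the protocol aborts. Put $g_\Pi(b)=\E[k_B\mid\Pi,b]$. Let $D_\Pi$ be the
attack of Theorem~\ref{thm:main} for $G=\sgn g_\Pi$ and for the settings
$y^*$ determined by $\Pi$. Conditionally on the complete run, $z$ has mean
$\delta\sgn g_\Pi(b)$. Hence
\[
 \E[zk_B]=\delta\,\E|g_\Pi(b)|.
\]
By \eqref{eq:run}, $k_A$ and $k_B$ are conditionally independent given
$(\Pi,y,b)$, and $y$ is a function of $\Pi$. Thus
\[
 \E|g_\Pi(b)|\ge\E[k_A\,g_\Pi(b)]=\E[k_Ak_B]
 \ge p_{\rm acc}-2\varepsilon_{\rm cor}.
\]
When the key is replaced by a uniform string, $zk_B$ has mean zero. Since
$|zk_B|\le1$, the total variation distance is at least
$\delta(p_{\rm acc}-2\varepsilon_{\rm cor})/2$.
\end{proof}

\part{Isotropic Boxes}\label{part:iso}

In this part $P$ is the box \eqref{eq:isotropic}, with
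$0<\varepsilon\le1/4$. Put $\theta=\varepsilon/(1-\varepsilon)$, so that
$3\theta\le1$ and $\theta\le4\varepsilon/3$. Only an average bias is needed
here. To reach the value $4\varepsilon$ we bias both parties at once.

\section{Attacks from betting rules}\label{sec:rules}

Let $u$ be uniform on $\{-1,1\}^n$, and let $e_1,\dots,e_n$ be independent
Bernoulli$(\varepsilon)$ variables, independent of $u$. Put
\[
 \omega_i=\theta(1-e_i)+e_i,\qquad \omega_i'=\theta(1-e_i)-e_i.
\]
Then
\begin{equation}\label{eq:omega}
 \E\omega_i=2\varepsilon,\qquad \E\omega_i'=0,\qquad
 \E\omega_i^2=\E(\omega_i')^2=\theta.
\end{equation}
For a Boolean function $f$, write $F_i=\E[f(u)\mid u_{\le i}]$ and
$F_i-F_{i-1}=d_iu_i$. The coefficient $d_i$ depends only on $u_{<i}$, and
$|F_{i-1}|+|d_i|\le1$.

A \emph{betting rule} is a sequence of real functions
$\xi_i(u_{<i},e_{<i})$. It defines two martingales and a \emph{risk},
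\[
 M_j=\sum_{i\le j}\xi_iu_i\omega_i,\qquad
 N_j=\sum_{i\le j}\xi_iu_i\omega_i',\qquad
 r_j=\max_{0\le t\le j}|2M_t+N_j|.
\]
The rule is \emph{valid} if $r_n\le1$ for all $u,e$. Its \emph{gain} is
$\E\sum_i\xi_id_i$, and $\Gamma(f)$ denotes the supremum of the gains of
valid rules. Both $|\omega_j'|$ and $|2\omega_j+\omega_j'|$ are at most
$3\theta(1-e_j)+e_j$. Consequently,
\begin{equation}\label{eq:risk}
 r_j\le r_{j-1}+|\xi_j|\bigl(3\theta(1-e_j)+e_j\bigr)\le r_{j-1}+|\xi_j|.
\end{equation}

\begin{lemma}[Valid rules give attacks]\label{lem:rule}
For every Boolean $f$, one has $\Adv(f)\ge4\varepsilon\,\Gamma(f)$.
\end{lemma}

\begin{proof}
Fix a valid rule. Given $(a,b,x,y)$, let $e_i$ be the indicator of
$a_ib_i\ne(-1)^{x_iy_i}$, and put $u_i=b_i(-1)^{e_i}$. For every choice of
settings, each of $(a,e)$, $(b,e)$, and $(u,e)$ has under $P^n$ the law
specified at the start of this section. Let $t(x)$ be the length of the
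initial run of zeros in $x$. Then $u_i=a_i$ for $i\le t(x)$, and
$u_i\omega_i'=b_i\omega_i$ for all $i$. Define
\[
 D=(2M_{t(x)}+N_n)P^n=D_1+D_2,
\]
where
\[
 D_1=2P^n\sum_i\mathbf 1\{x_{\le i}=0\}\,\xi_i(a_{<i},e_{<i})\,a_i\omega_i,
 \qquad
 D_2=P^n\sum_i\xi_i(u_{<i},e_{<i})\,b_i\omega_i.
\]
Validity gives $|D|\le P^n$.

The ratio $D_1/P^n$ is a function of $(x,a,e)$. Summing $D_1$ over $b_{>j}$
averages this function over $e_{>j}$, so the result does not depend on
$y_{>j}$. Next, $\theta(1-\varepsilon)=\varepsilon$ implies
\[
 \sum_{a_i}a_i\omega_i\,P(a_i,b_i|x_i,y_i)=0.
\]
Summing successively over $a_n,\dots,a_{j+1}$ therefore removes every term of
$D_1$ with $i>j$, and what remains does not involve $x_{>j}$. Thus $D_1$ is
time-ordered. The ratio $D_2/P^n$ is a function of $(b,e)$, and the same
argument applies with the parties exchanged.

At $x=0^n$ we have $u=a$ and $t(x)=n$. Since
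$\E[u_if(u)\mid u_{<i},e]=d_i$, equation \eqref{eq:omega} gives
\[
 \E[zf(a)]=\E[(2M_n+N_n)f(u)]=4\varepsilon\,\E\sum_i\xi_id_i.\qedhere
\]
\end{proof}

\section{The two candidates}\label{sec:candidates}

For $m\in[-1,1]$ put
\[
 \phi(m)=1+|m|-2m^2=(1-|m|)(1+2|m|),\qquad
 \psi(m)=\mathbf 1\{|m|\le3/8\}.
\]
We bound $\Gamma(f)$ from below by the maximum of
$(1-40\sqrt\varepsilon)\phi$ and $\psi$ at $m=\E f$. The first bound is
proved directly, and it supplies the cases in which the second is not
inductive.

\begin{lemma}[First candidate]\label{lem:phi}
Every Boolean $f$ satisfies
$\Gamma(f)\ge(1-40\sqrt\varepsilon)\,\phi(\E f)$.
\end{lemma}

\begin{proof}
For $d\ge0$ with $|m|+d\le1$, we have the two-point inequality
\begin{equation}\label{eq:two-point}
 \phi(m)-\frac{\phi(m+d)+\phi(m-d)}2=2d^2-(d-|m|)_+\le\min\{2d^2,d\}.
\end{equation}
This is clear for $d\le1/2$. For $d>1/2$, use $|m|\le1-d$ and
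$2d^2-2d+1\le d$.

Let $m=\E f$, $v=1-m^2$, and $\chi_i=\sgn(d_i)\min\{2|d_i|,1\}$. Since
$\phi(\pm1)=0$, summing \eqref{eq:two-point} along the martingale gives
$\E\sum_i\chi_id_i\ge\phi(m)$. Choose $\xi_i=(1-r_{i-1})\chi_i$. By
\eqref{eq:risk}, $r_j\le1$ for all $j$, so this rule is valid. With
$r^*=\max_jr_j$ and $V=\sum_id_i^2$, its gain is at least
\[
 \phi(m)-2\E[r^*V].
\]

We have $\E V=v$ and $|\xi_i|\le2|d_i|$, so
$\E M_n^2=\E N_n^2\le4\theta v$. Doob's inequality yields
$\|r^*\|_2\le12\sqrt{\theta v}$. Also
$\E[\sum_{l\ge i}d_l^2\mid u_{<i}]=1-F_{i-1}^2\le1$, and hence
\[
 \E V^2\le2\,\E\sum_id_i^2\sum_{l\ge i}d_l^2\le2v.
\]
By Cauchy--Schwarz,
$2\E[r^*V]\le24\sqrt{2\theta}\,v\le40\sqrt\varepsilon\,v$. The lemma follows
because $v\le\phi(m)$.
\end{proof}

\begin{proposition}[Second candidate]\label{prop:psi}
If $\varepsilon\le10^{-6}$, then every Boolean $f$ satisfies
$\Gamma(f)\ge\psi(\E f)$.
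\end{proposition}

\begin{proof}
Put $m=\E f$. The zero rule settles the case $|m|>3/8$, which includes
$n=0$. For $|m|\le3/8$ we use induction on $n$. Let $d=|d_1|$, so that the
two sections of $f$ in its first coordinate have means $m\pm d$. The factor
in Lemma~\ref{lem:phi} is at least $0.96$.

\smallskip\noindent\emph{Case 1: $1/8\le|m|\le3/8$.}
Here $\phi(m)\ge35/32$, and Lemma~\ref{lem:phi} gives $\Gamma(f)\ge1.05$.

\smallskip\noindent\emph{Case 2: $|m|<1/8$ and $d\le1/4$.}
Both section means have absolute value at most $3/8$. Take $\xi_1=0$ and
apply the induction hypothesis to each section.

\smallskip\noindent\emph{Case 3: $|m|<1/8$ and $d>1/4$.}
Take $\xi_1=\sgn d_1$. If $e_1=1$, make no further bets. If $e_1=0$, then
$r_1\le3\theta$, and we continue with $1-3\theta$ times a valid rule for the
section selected by $u_1$. By the definition of the risk and the triangle
inequality, the total risk is at most $r_1$ plus the risk of the
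continuation. The combined rule is therefore valid. Since
$(1-\varepsilon)(1-3\theta)=1-4\varepsilon$, Lemma~\ref{lem:phi} gives
\[
 \Gamma(f)\ge d+0.96\,(1-4\varepsilon)\,\frac{\phi(m+d)+\phi(m-d)}2.
\]
Using $d>|m|$ and $|m|\le1-d$, we obtain
\[
 \frac{\phi(m+d)+\phi(m-d)}2=(1-d)(1+2d)-2m^2
 \ge(1-d)(1+2d-2|m|)\ge\frac54(1-d).
\]
Hence $\Gamma(f)\ge d+(1-d)=1$.
\end{proof}

\section{Assembly of the sharp bound}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
For balanced $f$ and $\varepsilon\le10^{-6}$,
Proposition~\ref{prop:psi} and Lemma~\ref{lem:rule} give
$\Adv(f)\ge4\varepsilon$. For every $\varepsilon\le1/4$, the entries of $P$
are at least $\varepsilon/2$ and its marginals are uniform, so $P$ is
$2\varepsilon$-noisy. Theorem~\ref{thm:main}, with the parties exchanged,
gives $\Adv(f)\ge\varepsilon/100$.

For the dictator, the rule with $\xi_1=1$ and no other bets is valid and has
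gain $1$. The matching upper bound is the standard one-box estimate, which we
include for completeness. Given an attack $D$, let $R_\pm$ be the first-round
marginals of $P^n\pm D$. They are nonnegative and no-signalling. For either
of them, let $A_x$ and $B_y$ be the integrals of the two outputs, and let
$\ell_{xy}$ be the mass of the event $ab\ne(-1)^{xy}$. Then
$|A_x-(-1)^{xy}B_y|\le2\ell_{xy}$, and the identity
\[
 2A_0=(A_0-B_0)+(B_0-A_1)+(A_1+B_1)+(A_0-B_1)
\]
gives $|A_0|\le\sum_{x,y}\ell_{xy}$. The average of $\ell_{xy}$ over $R_+$
and $R_-$ is $\varepsilon$. Therefore
\[
 \E[za_1]=\tfrac12\bigl(A_0(R_+)-A_0(R_-)\bigr)\le4\varepsilon.\qedhere
\]
\end{proof}

\end{document}
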